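\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\FC}{\mathfrak F^2}
\newcommand{\TT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\level}{level}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The Gauss--Kuzmin law for Klein sails]{A short proof of the
Gauss--Kuzmin law for Klein sails in $\RR^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
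\subjclass[2020]{Primary: 11J70, Secondary: 37A17, 11H06}
\keywords{Klein sails, Gauss--Kuzmin distribution, space of lattices,
diagonally dominant matrices}

\begin{abstract}
The Gauss--Kuzmin law for continued fractions governs the edge lengths of a
typical Klein sail in the plane. Aggarwal and Andritsch recently proved its
analogue in $\RR^3$: the faces of a typical sail equidistribute with respect
to a finite measure, and the faces of level $k$ have mass between constant
multiples of $k^{-3}$ and $k^{-2}(\ln k+1)$.

We give a short proof of their theorem, with the upper bound improved to
$k^{-2}$. It rests on one observation: on a face of level at least two, the
vertices of a smallest lattice triangle form a diagonally dominant matrix,
with weights that are pairwise inverse modulo $k$. The measure estimate then
comes from rescaling a single convergent integral. The proof needs no
reduction theory and no classification of empty tetrahedra.

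A brief supplement, which does use that classification, shows that the exact
order of the mass is $\phi(k)k^{-4}\ln k$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the continued fraction $[a_0;a_1,a_2,\dots]$ of almost every real number,
the digit $m$ occurs with frequency
\[
\log_2\Bigl(1+\frac1{m(m+2)}\Bigr).
\]
This is the Gauss--Kuzmin law. Klein \cite{Kl95} found a geometric model for
continued fractions that makes sense in every dimension. Given linearly
independent rays $R_1,\dots,R_n$ in $\RR^n$, take the non-zero integer points
of the cone they span and form their convex hull. Its boundary is the
\emph{Klein sail} of the cone. For $n=2$ the sail is a broken line, and the
integer lengths of its edges are continued fraction digits.

Arnold \cite{Ar98} conjectured that in higher dimensions, too, almost all
sails have the same statistics. We consider $n=3$. A \emph{face} is a
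two-dimensional intersection of the convex hull with a supporting plane. Let
$\FC$ be the countable set of convex lattice polygons modulo
$\GL_2(\ZZ)\ltimes\ZZ^2$.

\begin{definition}
Let $f$ be a bounded face. Write its plane as $\{y:\langle n,y\rangle=k\}$,
with $n\in\ZZ^3$ primitive and $k\in\NN$, and let $P_i$ be the point where
this plane meets $R_i$.
\begin{enumerate}
\item The \emph{level} of $f$ is $\level(f)=k$.
\item The \emph{type} of $f$ is $([f],\level(f))\in\TT:=\FC\times\NN$, where
$[f]$ is the class of $f$ as a polygon in the lattice of its plane.
\item The \emph{visible distance} of $f$ is
$d_v(f)=\max_{i\ne j}\|P_i\|_2/\|P_j\|_2$.
\end{enumerate}
\end{definition}

Kontsevich and Suhov \cite{KS99} showed that the faces of each fixed type
have an asymptotic density, which is the same for almost all cones. These
densities form a measure $\nu$ on $\TT$. Karpenkov \cite{Ka07a} expressed
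relative frequencies of faces as integrals, evaluated several of them
numerically, and later asked whether their sum is finite
\cite[Problem~17]{Ka17}. In a parallel line of work, Illarionov
\cite{Il13,Il20} averaged over sublattices of $\ZZ^3$ and obtained asymptotic
formulae for the number of faces of a given type and for the total number of
faces. The finiteness of $\nu$, and with it the Gauss--Kuzmin law for typical
sails in $\RR^3$, was proved by Aggarwal and Andritsch \cite{AA26}.

\subsection{Main result}

We give a new proof of the main theorem of \cite{AA26}. Put
$\nu_k=\nu(\FC\times\{k\})$. All implied constants in this paper are
absolute.

\begin{theorem}\label{thm:main}
There is a finite non-zero measure $\nu$ on $\TT$ with the following
property. For Lebesgue almost every triple of linearly independent rays in
$\RR^3$ and every bounded function $\varphi\colon\TT\to\RR$, the faces $f$ of
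the associated sail satisfy
\begin{equation}\label{eq:limit}
\lim_{T\to\infty}\frac1{T^2}\sum_{d_v(f)\le e^T}\varphi([f],\level(f))
=\int_\TT\varphi\,d\nu
\end{equation}
and
\begin{equation}\label{eq:ratio}
\lim_{T\to\infty}\frac1{\#\{f:d_v(f)\le T\}}
\sum_{d_v(f)\le T}\varphi([f],\level(f))
=\frac1{\nu(\TT)}\int_\TT\varphi\,d\nu .
\end{equation}
Furthermore, $k^{-3}\ll\nu_k\ll k^{-2}$ for all $k\in\NN$.
\end{theorem}

By \eqref{eq:limit}, $\nu$ is the measure of Kontsevich and Suhov. The upper
bound in \cite{AA26} is $\nu_k\ll(\ln k+1)/k^2$, and the true rate of decay
is left open there. A short addition to our argument gives its order of
magnitude. Let $\phi$ be Euler's function.

\begin{theorem}\label{thm:sharp}
For $k\ge2$ we have $\nu_k\asymp\phi(k)\,k^{-4}\ln k$.
\end{theorem}

Theorem~\ref{thm:sharp} plays no part in the proof of
Theorem~\ref{thm:main}.

\subsection{Discussion of the method}

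The difficulty in Theorem~\ref{thm:main} is the upper bound on $\nu_k$.
Aggarwal and Andritsch construct a cross-section for the diagonal flow and
transfer it to the space of affine lattices in the plane. They develop a
reduction theory for lattices relative to a triangle, and they restrict the
possible configurations by White's theorem on empty tetrahedra \cite{Wh64}.
They then select three lattice points of lower level with the help of Farey
fractions, and apply inclusion--exclusion to overlapping triangles.

We keep their idea of fixing a smallest lattice triangle in the face and
using three lattice points that must lie outside the cone. However, we choose
the three points symmetrically, and we use the vertices of the triangle as
coordinates. The three conditions then say that a $3\times3$ matrix is
diagonally dominant with certain weights (Lemma~\ref{lem:dominant}). The
measure of such matrices is at most a constant divided by the product of the
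weights (Lemma~\ref{lem:integral}). This is small enough to be summed over
all conceivable weights, so we never have to decide which ones occur. In
particular, the proof of Theorem~\ref{thm:main} uses neither White's theorem
nor Karpenkov's classification of faces \cite{Ka07b}.

The passage to the diagonal flow on the space of lattices is due to
Kontsevich and Suhov \cite{KS99}. The measure $\mu$ of
Section~\ref{sec:coordinates} is Karpenkov's M\"obius measure in dual
coordinates, which he already integrated over products of three triangles
\cite{Ka07a}. The coprimality step in Lemma~\ref{lem:dominant} is the usual
first step in the study of empty tetrahedra; see \cite{KR16} or \cite{AA26}.

Besides Pick's theorem and basic facts about Haar measure, the proof of
Theorem~\ref{thm:main} quotes three classical results: Moore's ergodicity
theorem, the pointwise ergodic theorem, and Siegel's mean value formula. The
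last is needed only for level one. No result of \cite{AA26} or \cite{KS99} is
assumed.

\subsection{Organization of the paper}

Section~\ref{sec:counts} defines $\nu$ and states the key estimate,
Theorem~\ref{thm:key}. Section~\ref{sec:ergodic} deduces
Theorem~\ref{thm:main} from it. Sections~\ref{sec:coordinates}
and~\ref{sec:dominance} contain the three lemmas from which
Theorem~\ref{thm:key} is obtained in Section~\ref{sec:key}.
Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}.

\section{Face counts for the Klein sails}\label{sec:counts}

Let $G=\SL_3(\RR)$. Let $X=G/\SL_3(\ZZ)$ be the space of unimodular lattices
in $\RR^3$, with its invariant probability measure $m_X$. Put
\[
\fa=\{s\in\RR^3:s_1+s_2+s_3=0\},\qquad
J=\{s\in\fa:|s_i-s_j|\le1\text{ for all }i,j\},
\]
and $a_s=\diag(e^{s_1},e^{s_2},e^{s_3})$ for $s\in\fa$. The hexagon $J$ is
the unit ball of a norm on $\fa$. We scale Lebesgue measure on $\fa$ so that
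$J$ has measure $1$. Inequalities between vectors are meant coordinatewise,
and $\be_1,\be_2,\be_3$ is the standard basis.

The \emph{faces of a lattice} $\Lambda\in X$ are those of the convex hull of
$\{w\in\Lambda\setminus\{0\}:w\ge0\}$, with levels and types taken relative
to $\Lambda$. Call $\Lambda$ \emph{generic} if no non-zero vector of
$\Lambda$ or of the dual lattice $\Lambda^*$ has a zero coordinate. The
generic lattices form a set of full measure that is invariant under all
$a_s$, and we consider faces of generic lattices only.

A face $f$ is the convex hull of its lattice points. Its plane therefore has
the form $\{y:\langle n,y\rangle=k\}$, where $n\in\Lambda^*$ is primitive and
\begin{equation}\label{eq:support}
\langle n,w\rangle\ge k\qquad
\text{for all }w\in\Lambda\setminus\{0\}\text{ with }w\ge0 .
\end{equation}
This forces $n\ge0$, and so all $n_i>0$ by genericity. Hence $f$ is bounded
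and $k\ge1$ is its level. Note that $n$ determines $f$.

Suppose that a plane has a normal vector $n$ with no zero coordinate. Its
\emph{position} is the orthogonal projection of
$(\ln|n_1|,\ln|n_2|,\ln|n_3|)$ to $\fa$. The position does not depend on the
scaling of $n$, and applying $a_s$ to the plane subtracts $s$ from it. We
write $t(f)$ for the position of the plane of $f$.

For $E\subset\TT$ and a Borel set $B\subset\fa$, let $N_E(\Lambda,B)$ be the
number of faces $f$ of $\Lambda$ with type in $E$ and $t(f)\in B$. Then
\begin{equation}\label{eq:shift}
N_E(a_s\Lambda,B)=N_E(\Lambda,s+B).
\end{equation}
We define the measure $\nu$ on $\TT$ by
\[
\nu(E)=\int_X N_E(\Lambda,J)\,dm_X(\Lambda).
\]

\begin{theorem}\label{thm:key}
Let $H(k)=\sum 1/q$, the sum being over $1\le q\le k$ with $\gcd(q,k)=1$.
Then for all $k\in\NN$,
\[
\frac{H(k)}{k^3}\ll\nu_k\ll\frac1{k^2}.
\]
\end{theorem}

\section{Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:key}}
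\label{sec:ergodic}

Since $H(k)\ge1$, Theorem~\ref{thm:key} gives the bounds on $\nu_k$, and
hence $0<\nu(\TT)<\infty$. Also, \eqref{eq:ratio} follows from
\eqref{eq:limit} on dividing by the case $\varphi=1$. It remains to prove
\eqref{eq:limit}.

By Moore's theorem \cite{Mo66}, the group $\{a_s\}$ acts ergodically on $X$.
The pointwise ergodic theorem \cite[Chapter~8]{EW11} therefore says that, for
$F\in L^1(X)$ and almost every $\Lambda$,
\[
\frac1{T^2}\int_{TJ}F(a_s\Lambda)\,ds\longrightarrow\int_XF\,dm_X .
\]
This applies to $F=N_E(\cdot,J)$, because $\nu(E)<\infty$. For $T>1$ we have
\[
\int_{(T-1)J}N_E(a_s\Lambda,J)\,ds\le N_E(\Lambda,TJ)
\le\int_{(T+1)J}N_E(a_s\Lambda,J)\,ds .
\]
Indeed, by \eqref{eq:shift} the integrand counts a face $f$ with type in $E$
exactly when $s\in t(f)+J$. This set has measure $1$. It lies in $(T+1)J$ if
$t(f)\in TJ$, and it misses $(T-1)J$ otherwise. Consequently
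\begin{equation}\label{eq:count}
T^{-2}N_E(\Lambda,TJ)\longrightarrow\nu(E)
\end{equation}
for almost every $\Lambda$.

Let $Y$ be the set of generic lattices that satisfy \eqref{eq:count} for
$E=\TT$ and for each of the countably many finite sets $E$. It has full
measure. It is invariant under all $a_s$ by \eqref{eq:shift}, since
$(T-C)J\subset s+TJ\subset(T+C)J$ when $s\in CJ$ and $T>C$. For
$\Lambda\in Y$, subtraction gives \eqref{eq:count} also for the complement of
each finite set, and such complements have arbitrarily small $\nu$-measure.
Hence, for every bounded $\varphi$,
\begin{equation}\label{eq:lattice-limit}
\frac1{T^2}\sum_{t(f)\in TJ}\varphi([f],\level(f))
\longrightarrow\int_\TT\varphi\,d\nu .
\end{equation}

Now let $v=(v_1\ v_2\ v_3)$ be the matrix of unit vectors along three
independent rays, ordered so that $\det v>0$. Put $\rho=(\det v)^{1/3}$ and
$g_v=\rho v^{-1}\in G$. The map $(s,v)\mapsto a_sg_v$ is a diffeomorphism
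onto $G$. By Fubini's theorem and the invariance of $Y$, we have
$g_v\ZZ^3\in Y$ for almost every $v$.

The matrix $g_v$ carries the faces of the sail to the faces of $g_v\ZZ^3$ and
preserves their types. If $g_vf$ lies in the plane $\langle n,y\rangle=k$,
then $g_vP_i=\rho\|P_i\|_2\,\be_i$ gives $\|P_i\|_2=k/(\rho n_i)$. Thus
$d_v(f)\le e^T$ if and only if $t(g_vf)\in TJ$, and
\eqref{eq:lattice-limit} becomes \eqref{eq:limit}. \qed

\section{Changing to matrix coordinates}\label{sec:coordinates}

For $x=(x_{ij})_{i\ne j}\in\RR^6$ and for real weights $c=(c_{ij})_{i\ne j}$
with all $c_{ij}\ge1$, put
\[
M_x=\begin{pmatrix}1&x_{12}&x_{13}\\x_{21}&1&x_{23}\\x_{31}&x_{32}&1
\end{pmatrix},\qquad
\Omega(c)=\Bigl\{x\in\RR_{>0}^6:\sum_{j\ne i}c_{ij}x_{ij}<1
\text{ for }i=1,2,3\Bigr\}.
\]
Each $\Omega(c)$ lies in $\Omega:=\Omega(1,\dots,1)$. On $\Omega$ we use the
measure $d\mu(x)=(\det M_x)^{-3}\,dx$.

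\begin{lemma}\label{lem:integral}
We have $\det M_x>0$ on $\Omega$, and
$\mu(\Omega(c))\ll\prod_{i\ne j}c_{ij}^{-1}$.
\end{lemma}

\begin{proof}
Dropping two positive terms from the determinant gives
\[
\det M_x\ge\delta(x):=1-x_{12}x_{21}-x_{13}x_{31}-x_{23}x_{32}.
\]
We claim that $\delta>0$ on $\Omega$ and that
$I:=\int_\Omega\delta(y)^{-3}\,dy$ is finite. The lemma follows from this.
Indeed, the substitution $y_{ij}=c_{ij}x_{ij}$ maps $\Omega(c)$ onto
$\Omega$, and $\delta(x)\ge\delta(y)$, so
$\mu(\Omega(c))\le I\prod c_{ij}^{-1}$.

To prove the claim, let $y\in\Omega$ and put $p=y_{12}$, $r=y_{21}$,
$d=1-pr$. The pair $(y_{31},y_{32})$ ranges over the standard triangle. On
this triangle $\delta$ is affine, and its values at the vertices are
\[
d>0,\qquad d-y_{13}>p(1-r)>0,\qquad d-y_{23}>r(1-p)>0 ,
\]
because $y_{13}<1-p$ and $y_{23}<1-r$. So $\delta>0$. If an affine function
$\ell$ has positive values $\ell_0,\ell_1,\ell_2$ at the vertices of the
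standard triangle, direct integration gives
$\int\ell^{-3}=1/(2\ell_0\ell_1\ell_2)$. Hence
\begin{align*}
I&=\int_0^1\!\!\int_0^1\frac1{2d}
\Bigl(\int_0^{1-p}\frac{dy_{13}}{d-y_{13}}\Bigr)
\Bigl(\int_0^{1-r}\frac{dy_{23}}{d-y_{23}}\Bigr)\,dp\,dr\\
&\le\int_0^1\!\!\int_0^1
\frac{|\ln(p(1-r))|\;|\ln(r(1-p))|}{2(1-pr)}\,dp\,dr .
\end{align*}
The last integral converges, since $1-pr\ge\sqrt{(1-p)(1-r)}$.
\end{proof}

\begin{definition}
Let $L\subset\RR^3$ be a lattice of any covolume, and let $U\subset\Omega$ be
a Borel set. An \emph{$(L,U)$-frame} of $\Lambda\in X$ is a matrix $W=DM_x$
such that $D$ is positive diagonal, $x\in U$, and $WL=\Lambda$. We write
$t(W)$ for the position of the plane through the three columns of $W$,
whenever this position is defined.
\end{definition}

\begin{lemma}\label{lem:unfold}
The mean number, with respect to $m_X$, of $(L,U)$-frames $W$ with
$t(W)\in J$ is $\kappa\,\mu(U)$, where $\kappa>0$ does not depend on $L$
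or $U$.
\end{lemma}

\begin{proof}
Normalize the two-sided Haar measure $m_G$ so that, for Borel sets
$S\subset G$,
\[
m_G(S)=\int_X\#\{g\in S:g\ZZ^3=\Lambda\}\,dm_X(\Lambda).
\]
Take for $S$ the set of matrices $DM_x\in G$ with $D$ positive diagonal,
$x\in U$ and $t(DM_x)\in J$. Write $L=\rho\,b\,\ZZ^3$ with $\rho>0$ and
$b\in G$. Then $W\mapsto\rho Wb$ is a bijection from the frames in question
to $\{g\in Sb:g\ZZ^3=\Lambda\}$. Their mean number is therefore
$m_G(Sb)=m_G(S)$.

The Haar measure of $\GL_3^+(\RR)=\RR_{>0}\times G$ is $(\det W)^{-3}dW$. In
the coordinates $W=\diag(e^{z_1},e^{z_2},e^{z_3})M_x$ it equals
$dz\,d\mu(x)$. Splitting off the scalar factor gives
$dm_G=\kappa\,ds\,d\mu(x)$ in the coordinates
$g=(\det M_x)^{-1/3}a_sM_x$, with an absolute constant $\kappa>0$.

The position $t(M_x)$ is defined for almost every $x$, because the
coordinates of the normal $(M_x^{\mathsf T})^{-1}(1,1,1)^{\mathsf T}$ are
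rational functions of $x$ that equal $1$ at $x=0$. Since $t(g)=t(M_x)-s$, the
condition $t(g)\in J$ confines $s$ to a translate of $J$. Thus
$m_G(S)=\kappa\,\mu(U)$.
\end{proof}

\section{Congruence conditions and diagonal dominance}\label{sec:dominance}

Write $\sigma(\xi)=\xi_1+\xi_2+\xi_3$ for $\xi\in\RR^3$. In this section
$k\ge2$, and $\{i,j,l\}=\{1,2,3\}$. Let $\mathcal C_k$ be the set of integer
weights $c$ with $1\le c_{ij}<k$ and
\[
c_{ij}c_{ji}\equiv1\quad(i\ne j),\qquad c_{12}c_{23}c_{31}\equiv-1\pmod k .
\]
For $c\in\mathcal C_k$, let $L(c)$ be the lattice generated by $\ZZ^3$ and
the three vectors
\[
\xi^{(i)}=\tfrac1k\,(c_{ij}\be_j+c_{il}\be_l-\be_i),\qquad i=1,2,3 .
\]

\begin{lemma}\label{lem:dominant}
Let $f$ be a face of level $k\ge2$ of a generic lattice $\Lambda$. Then for
some $c\in\mathcal C_k$ there is an $(L(c),\Omega(c))$-frame of $\Lambda$
whose columns lie in $f$.
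\end{lemma}

\begin{proof}
Let $n$ be as in \eqref{eq:support}. Choose $w_1,w_2,w_3\in f\cap\Lambda$
spanning a triangle of least positive area. This triangle contains no other
lattice point, so by Pick's theorem $w_2-w_1$ and $w_3-w_1$ generate
$\Lambda\cap n^\perp$. The matrix $W=(w_1\ w_2\ w_3)$ is invertible and has
positive entries. Put $L=W^{-1}\Lambda\supset\ZZ^3$.

We have $\sigma(\xi)=\langle n,W\xi\rangle/k$. Hence
$\sigma(L)=\frac1k\ZZ$ and $L\cap\ker\sigma\subset\ZZ^3$, so $\sigma$ induces
an isomorphism $L/\ZZ^3\to\frac1k\ZZ/\ZZ$. In particular, $L/\ZZ^3$ is cyclic
of order $k$, generated by $u/k$ for some $u\in\ZZ^3$. Moreover, $\sigma$
takes no integer value on $L\setminus\ZZ^3$, so \eqref{eq:support} gives
\begin{equation}\label{eq:above}
\xi\in L\setminus\ZZ^3,\quad W\xi\ge0
\quad\Longrightarrow\quad\sigma(\xi)>1 .
\end{equation}
It follows that
\begin{equation}\label{eq:outside}
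\xi\in L\setminus\ZZ^3,\quad \xi\le\be_j+\be_l
\quad\Longrightarrow\quad W\xi\text{ has a negative coordinate.}
\end{equation}
Otherwise \eqref{eq:above} would apply both to $\xi$ and to
$\be_j+\be_l-\xi$, whereas their values of $\sigma$ add up to $2$.

If some $\xi\in L\setminus\ZZ^3$ had an integer coordinate $\xi_i$, we could
reduce it modulo $\ZZ^3$ to obtain $0\le\xi\le\be_j+\be_l$, contradicting
\eqref{eq:outside}. So every $u_i$ is coprime to $k$, and we may define
$c\in\mathcal C_k$ by $c_{ij}\equiv-u_ju_i^{-1}\pmod k$. Modulo $\ZZ^3$, each
$\xi^{(i)}$ is $u/k$ times a unit modulo $k$. Hence $L=L(c)$.

Now apply \eqref{eq:outside} to $\xi^{(i)}$. It gives a row $r=r(i)$ of $W$
in which
\[
W_{ri}>c_{ij}W_{rj}+c_{il}W_{rl}.
\]
Then $W_{ri}$ is the unique largest entry of that row, so $i\mapsto r(i)$ is
a bijection. After renumbering the $w_i$, and with them the $u_i$, we may
assume that $r(i)=i$. The three inequalities now say that the numbers
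$x_{ij}=W_{ij}/W_{ii}$ define a point of $\Omega(c)$, and
$W=\diag(W_{11},W_{22},W_{33})M_x$.
\end{proof}

\section{Proof of Theorem~\ref{thm:key}}\label{sec:key}

\subsection{The upper bound for level one}

Let $f$ be a face of level $1$, with $n\in\Lambda^*$ as in
\eqref{eq:support}. The simplex $\{y\ge0:\langle n,y\rangle\le1\}$ has volume
$1/(6n_1n_2n_3)$. It contains $0$ and $f$, hence a lattice tetrahedron, so
its volume is at least $1/6$. Thus $n_1n_2n_3\le1$. If also $t(f)\in J$, then
$n\in(0,e]^3$.

Siegel's formula \cite{Si45} states that the mean number of non-zero points
of $\Lambda\in X$ in a Borel subset of $\RR^3$ is the volume of that subset.
The map $\Lambda\mapsto\Lambda^*$ preserves $m_X$, and $n$ determines $f$.
Therefore $\nu_1\le e^3$.

\subsection{The upper bound for higher levels}\label{sec:upper}

Let $k\ge2$. The frame $W$ of Lemma~\ref{lem:dominant} determines the face
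$f$, and $t(W)=t(f)$. So Lemmas~\ref{lem:unfold} and~\ref{lem:integral} give
\begin{equation}\label{eq:sum}
\nu_k\le\kappa\sum_{c\in\mathcal C_k}\mu(\Omega(c))
\ll\sum_{\alpha\beta\gamma\equiv-1\ (\mathrm{mod}\ k)}
\frac1{\alpha\bar\alpha\cdot\beta\bar\beta\cdot\gamma\bar\gamma}.
\end{equation}
Here $(\alpha,\beta,\gamma)=(c_{12},c_{23},c_{31})$. These variables run over
the integers in $[1,k-1]$ coprime to $k$, and a bar denotes the inverse
modulo $k$ in the same range.

First consider the terms in which some variable equals $1$, say $\gamma=1$.
Then $\beta=k-\bar\alpha$ and $\bar\beta=k-\alpha$. By the Cauchy--Schwarz
inequality, these terms contribute
\[
\sum_\alpha\frac1{\alpha(k-\alpha)}\cdot\frac1{\bar\alpha(k-\bar\alpha)}
\le\sum_\alpha\frac1{\alpha^2(k-\alpha)^2}\le\frac{8\zeta(2)}{k^2}.
\]

Next, if $\alpha\ne1$, then $\alpha\bar\alpha>k$, because
$\alpha\bar\alpha\equiv1\pmod k$. Also
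$\alpha\bar\alpha\ge\min(\alpha,\bar\alpha)^2$. Hence
\[
\sum_{\alpha\ne1}\frac1{\alpha\bar\alpha}
\le2\sum_{m\ge1}\min\Bigl(\frac1k,\frac1{m^2}\Bigr)\le\frac4{\sqrt k}.
\]
Since $\alpha$ and $\beta$ determine $\gamma$, the terms of \eqref{eq:sum} in
which no variable equals $1$ contribute at most
$(4/\sqrt k)^2\cdot k^{-1}=16/k^2$. This proves $\nu_k\ll k^{-2}$.

\subsection{The lower bound}

Let $k\ge1$. For $1\le q\le k$ with $\gcd(q,k)=1$, put
$L_q=\ZZ^3+\ZZ\cdot\frac1k(1,-1,q)$ and
\[
U_q=\Bigl\{x\in\RR^6_{>0}:\ x_{12},x_{21}<\frac18,\quad
x_{23}<\frac1{8q},\quad x_{13},x_{31},x_{32}<\frac1{8k}\Bigr\}
\subset\Omega .
\]

\begin{lemma}\label{lem:box}
Let $x\in U_q$ and $\xi\in L_q\setminus\{0\}$. If $M_x\xi\ge0$ and
$\sigma(\xi)\le1$, then $\xi\in\{\be_1,\be_2,\be_3\}$.
\end{lemma}

\begin{proof}
Let $m=\max_i|\xi_i|$. From $M_x\xi\ge0$ we get $\xi_1,\xi_2>-m/4$ and
$\xi_3>-m/(4k)$. So some coordinate equals $+m$, and $1\ge\sigma(\xi)>m/2$.
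Therefore $\xi_1,\xi_2>-1/2$ and $\xi_3>-1/k$. As $k\xi_3$ and $\xi_1+\xi_2$
are integers, we conclude that $\xi_3\ge0$ and $\xi_1+\xi_2\in\{0,1\}$.

If $\xi_1+\xi_2=1$, then $\xi_3=0$. Since $\gcd(q,k)=1$, this forces
$\xi\in\ZZ^3$, so $\xi$ is $\be_1$ or $\be_2$.

Otherwise $\xi=\frac1k(b,-b,d)$ with integers $b,d$ such that $0\le d\le k$
and $d\equiv qb\pmod k$. If $b<0$, the first coordinate of $kM_x\xi$ is
\[
(1-x_{12})b+x_{13}d<-\tfrac78+\tfrac18<0 .
\]
If $b>0$, the congruence gives $d\le qb$, and the second coordinate is
\[
(x_{21}-1)b+x_{23}d<\bigl(-\tfrac78+\tfrac18\bigr)b<0 .
\]
Hence $b=0$. Then $d=k$ and $\xi=\be_3$.
\end{proof}

By Lemma~\ref{lem:box}, the columns of any $(L_q,U_q)$-frame $W$ of a generic
lattice $\Lambda$ are the vertices of a triangular face. Its level is $k$,
because $\sigma(L_q)=\frac1k\ZZ$. The face determines $W$ up to the order of
the columns, and $W$ determines $q$ through $L_q=W^{-1}\Lambda$. Since
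$0<\det M_x\le2$ on $U_q$, Lemma~\ref{lem:unfold} gives
\[
\nu_k\ge\frac\kappa6\sum_q\mu(U_q)\gg\sum_q\frac1{qk^3}=\frac{H(k)}{k^3}.
\]
This completes the proof of Theorem~\ref{thm:key}, and hence of
Theorem~\ref{thm:main}. \qed

\begin{remark}
For generic $\Lambda$, the lattice $a_s\Lambda$ lies in the cross-section of
\cite{AA26} exactly when $s=t(f)$ for a face $f$ of $\Lambda$. Thus $\nu_k$
is the cross-sectional measure of the lattices of level $k$, and
Theorem~\ref{thm:key} also gives the finiteness of that measure. This is the
estimate from which Aggarwal and Andritsch answer Karpenkov's question in
dimension three.
\end{remark}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

For $k\ge2$, comparing Euler products gives
\[
\sum_{m\le k}\frac1m\le\frac{k}{\phi(k)}H(k)
\le\prod_{p\le k,\ p\text{ prime}}\Bigl(1-\frac1p\Bigr)^{-1},
\]
and the right side is $\ll\ln k$ by Mertens' theorem. So
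$H(k)\asymp\phi(k)k^{-1}\ln k$. In view of Theorem~\ref{thm:key}, it suffices
to show that $\nu_k\ll H(k)/k^3$ for $k\ge3$. We refine \eqref{eq:sum} with a
fourth lattice point and the following result.

\begin{theorem}[White \cite{Wh64}]
A lattice tetrahedron in $\RR^3$ whose only lattice points are its vertices
lies between two consecutive parallel lattice planes.
\end{theorem}

In the proof of Lemma~\ref{lem:dominant}, \eqref{eq:above} shows that the
tetrahedron with vertices $0,\be_1,\be_2,\be_3$ contains no other point of
$L$. By White's theorem, some non-zero linear form with coefficients in
$\{0,1\}$ is integral on $L$. We saw that neither $\sigma$ nor a single
coordinate is integral on $L$. So the form is $\xi_i+\xi_j$ for some
$i\ne j$, which means that $c_{ij}=1$.

By \eqref{eq:support}, the point $x$ constructed in that proof lies in
\[
\Omega'(c)=\{x\in\Omega(c):M_x\xi\not\ge0\text{ for all }
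\xi\in L(c)\setminus\{0\}\text{ with }\sigma(\xi)<1\}.
\]
As in Section~\ref{sec:upper}, we obtain
$\nu_k\le\kappa\sum\mu(\Omega'(c))$, where the sum is over those
$c\in\mathcal C_k$ that have an entry equal to $1$. Permuting the indices
$1,2,3$ does not change $\mu(\Omega'(c))$. At the cost of a factor $6$, we
may therefore assume that $c_{12}=c_{21}=1$ and $c_{32}\le c_{31}$. With
$\alpha=c_{32}$ we then have
\[
c_{31}=k-\alpha,\qquad c_{23}=\bar\alpha,\qquad c_{13}=k-\bar\alpha,\qquad
\alpha\le k/2 .
\]
As $k\ge3$, both $c_{31}$ and its inverse $c_{13}$ are at least $2$.

Let $x\in\Omega'(c)$. The vector
\[
\xi=\xi^{(3)}-\be_1+\be_2=\tfrac1k(-\alpha,\ k+\alpha,\ -1)\in L(c)
\]
has $\sigma(\xi)<1$, so $M_x\xi$ has a negative coordinate. Its second
coordinate is positive. Hence
\[
kx_{12}<\alpha+x_{13}<2\alpha\qquad\text{or}\qquad
kx_{32}<1+\alpha x_{31}<2 .
\]
In other words, $\frac k{2\alpha}c_{i2}x_{i2}<1$ for $i=1$ or for $i=3$.
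Average this inequality with the $i$-th inequality defining $\Omega(c)$. We
find that $x\in\Omega(c')$, where $c'$ is obtained from $c$ by multiplying
$c_{i2}$ by $\frac12+\frac k{4\alpha}$ and halving the other weight in row
$i$. For both choices of $i$, all weights of $c'$ are at least $1$, and their
product is at least $k/(8\alpha)$ times that of $c$.
Lemma~\ref{lem:integral} now gives
\[
\mu(\Omega'(c))\ll\frac\alpha k\cdot
\frac1{\alpha(k-\alpha)\,\bar\alpha(k-\bar\alpha)}
\le\frac2{k^3}\Bigl(\frac1{\bar\alpha}+\frac1{k-\bar\alpha}\Bigr).
\]
Summing over $\alpha$ yields $\nu_k\ll H(k)/k^3$. \qed

\end{document}
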